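\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\renewcommand{\thedefinition}{\Alph{definition}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\newcommand{\loc}{L^1_{\mathrm{loc}}}
\newcommand{\R}{\mathbf R}

\title[The Chern--Weil theorem for atomic bundle maps]{A short proof of the Chern--Weil theorem\\ for atomic bundle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives an elementary proof of the Harvey--Lawson formula
\[
\phi(\Omega)-\phi(\Omega_0)=\Res_\phi\Div(\alpha)+dT
\]
for an atomic bundle map $\alpha$, and of the convergence of the characteristic forms in every approximation mode. One argument covers real and complex sections, complex and quaternionic line bundles, and Clifford multiplication, for all invariant polynomials. It consists of a Stokes formula, deduced from dominated convergence, and a count of differentials. The residues are obtained from a single integral, the volume of a hemisphere.
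\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to prove the central result of Harvey and Lawson's paper \cite{HL}, its formula (4), in a few pages. A map $\alpha:E\to F$ between bundles with connection over a manifold $X$ induces singular connections on $E$ and $F$, together with smooth approximations to them. Let $\Omega$, $\Omega_0$ and $\Omega_s$ be the original, singular and approximating curvatures. The theorem says that, for atomic $\alpha$ and an invariant polynomial $\phi$,
\[
\lim_{s\to0}\phi(\Omega_s)=\phi(\Omega_0)+\Res_\phi\Div(\alpha)=\phi(\Omega)-dT .
\]
Here $T$ and $\phi(\Omega_0)$ are locally integrable, $\Res_\phi$ is a universal polynomial in the curvatures, and none of the three depends on the approximation.

In \cite{HL} this formula is displayed in general terms, and its hypotheses are given for one class of maps at a time. Theorem~\ref{main} below covers all the classes of \cite[\S\S2, 4--6]{HL}, under the same atomic hypothesis. Theorems A--D of \cite{HL} are recovered in \S\S2, 6 and 8. The applications to degeneracy loci surveyed in \cite[\S\S7--8]{HL} are not treated.

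The proof takes place on the total space of a rank $m$ bundle of which $\alpha$ is a section. Call a form there \emph{thin} if none of its terms contains all $m$ fibre differentials. Thin forms cannot concentrate on the zeros of an atomic section, and this gives a Stokes formula (\S4). Counting factors shows that $T$ is thin (\S5). The form $T$ never has to be evaluated.

The original proofs are in the memoir \cite{HL1}, which treats the classes separately and rests on the theory of divisors of Harvey and Semmes \cite{HS}. Harvey and Lawson later simplified the theory by means of finite volume flows on a Grassmann compactification and geometric measure theory \cite{HL2,HL3}. Cibotaru \cite{Ci} develops that method for transversal sections, using resolutions with corners. Nair \cite{N} obtains residues as sphere integrals when the singular set is a submanifold, using Federer's flat support theorem. Andersson \cite{A} treats holomorphic sections by resolution of singularities. These works also reach maps not considered here. The present proof uses no compactification, resolution or support theorem, and no result of \cite{HL1} or \cite{HS}.

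Several ingredients are borrowed. Working on the total space, dominating the transgression by the forms $da^I/|a|^{|I|}$, and writing the residue as a sphere integral are ideas of \cite{HL1}. For Thom forms, Lemma~\ref{conc} goes back to \cite{HS,HL1}, and its proof uses the usual Poincar\'e lemma with compact supports (cf.~\cite{BT}). What is offered here is the reduction of all the cases to that lemma and the count in \S5. No priority is claimed for the individual steps.

Throughout, a current is a form with distribution coefficients. Pull-backs by bundle projections are suppressed, and in fibre integrals the fibre differentials are written first.

\section{An example: Maps of complex lines}

Let $E$ and $F$ be complex line bundles with first Chern forms $c_E$ and $c_F$. Suppose $\alpha$ is given locally by a function $a$, nonzero almost everywhere, with $da/a\in\loc$. Its divisor is $\Div(\alpha)=\frac1{2\pi i}\,d(da/a)$. Write $D\alpha=\nu\alpha$, so that $\nu=da/a+\omega_F-\omega_E$ in terms of local connection forms. Differentiating gives $c_F-c_E=\Div(\alpha)+\frac i{2\pi}d\nu$. For a polynomial $q$, multiply by the closed form $Q=(q(c_F)-q(c_E))/(c_F-c_E)$ to get
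\[
q(c_F)-q(c_E)=Q\Div(\alpha)+d\bigl(\tfrac i{2\pi}Q\nu\bigr).
\]
This is \cite[Theorem A]{HL}.

The real part of $da/a$ is closed, being the $\loc$ limit of $\frac12d\log(|a|^2+\epsilon)$. So the divisor is the derivative of the normalized angle form, and the example is easy because this form is visible in the transgression. In general it is not visible, and Lemma~\ref{stokes} will take the place of this computation.

\section{The general setting; statement of the theorem}

Let $V\to X$ be an oriented real vector bundle of rank $m$. Let $\theta$ be the radial pull-back to $\R^m-\{0\}$ of the round volume form on $S^{m-1}$ of total volume one.

\begin{definition}[\cite{HS,HL}]
A smooth section $\alpha$ of $V$ is \emph{atomic} if its zero set $Z$ has measure zero and its expression $a=(a_1,\dots,a_m)$ in each local frame satisfies
\[
M_a=\sum_{|I|<m}\frac{|da^I|}{|a|^{|I|}}\in\loc .
\]
Its \emph{divisor} is given in an oriented frame by $\Div(\alpha)=d(a^*\theta)$.
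\end{definition}

The divisor is closed and supported in $Z$. Lemma~\ref{conc} will show that it does not depend on the frame.

Now let $E$ and $F$ be real or complex bundles with connections and metrics, not necessarily compatible. Assume that $V$ is a real subbundle of $\Hom(E,F)$, preserved by the induced connection, whose elements are conformal:
\[
v^*v=|v|^2\,\mathrm{Id}_E .
\]
This equation defines a metric on $V$. The examples are $V=\Hom(E,F)$ when $E$ is a line bundle, $V=\Hom_{\mathbf H}(E,F)$ for quaternionic lines, and a bundle $V$ acting by Clifford multiplication.

Let $V^\times$ be the complement of the zero section and $S$ the unit sphere bundle. On $V^\times$ let $v$ be the tautological map and put $\beta=v^*/|v|^2$. By the Leibniz rule, the push forward and pull back connections of \cite{HL} are
\begin{align*}
vD_E\beta+D_F(1-v\beta)&=D_F+\overrightarrow A,& \overrightarrow A&=-(Dv)\beta,\\
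\beta D_Fv+(1-\beta v)D_E&=D_E+\overleftarrow A,& \overleftarrow A&=\beta\,Dv .
\end{align*}
We consider a connection $D+A$ of one of the following kinds.
\begin{itemize}
\item[(a)] Either connection above, where $m$ is even, and where $\rank E=\rank F$ or both $D_E$ and $D_F$ are metric.
\item[(b)] Either connection above, where $V$ is a complex subbundle.
\item[(c)] The connection $D_F+\overrightarrow A-\overrightarrow A^{\,t}$, where $E$ is the trivial real line with its trivial connection, $V=F$, and $D_F$ is metric.
\end{itemize}
Case (c) is the orthogonal form of the push forward connection, which is needed for the Pfaffian. Fix an invariant polynomial $\phi$ on the general linear Lie algebra of the bundle carrying $D$, or on $\mathfrak{so}(m)$ in case (c). By linearity we may take $\phi$ homogeneous of degree $k\ge1$, and we identify it with its symmetric polarization.

For an endomorphism-valued 1-form $B$, the curvature of $D+B$ is $\Omega(B)=\Omega+DB+B\wedge B$. We use the classical transgression formula \cite[Ch.~XII]{KN}:
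\begin{equation}\label{cw}
\phi(\Omega)-\phi(\Omega(B))=dT(B),\qquad
T(B)=-k\int_0^1\phi\bigl(B,\Omega(tB),\dots,\Omega(tB)\bigr)\,dt .
\end{equation}

\begin{definition}
An \emph{approximation mode} is a smooth nondecreasing function $\chi$ on $[0,\infty)$ with $\chi(0)=0$, such that $\chi\to1$ and $\chi'\to0$ at infinity. For $s>0$ put $\chi_s=\chi(|v|^2/s^2)$ and
\[
\Omega_s=\Omega(\chi_sA),\quad T_s=T(\chi_sA),\qquad \Omega_0=\Omega(A),\quad T=T(A).
\]
\end{definition}

This amounts to replacing $\beta$ by $\chi_s\beta$, as in \cite{HL}. The forms $\Omega_s$ and $T_s$ are smooth on all of $V$, because $|v|^2A$ and $\chi(t)/t$ are smooth. The forms $\Omega_0$ and $T$ live on $V^\times$ and do not involve $\chi$. All four are natural under change of base. In equations on $X$ they are understood to be pulled back by $\alpha$.

\begin{theorem}\label{main}
Let $\alpha$ be an atomic section of $V$, and set $\Res_\phi=-\int_ST$. In each of the cases {\rm(a)--(c)}, the forms $T$ and $\phi(\Omega_0)$ are locally integrable on $X$, and
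\begin{equation}\label{formula}
\phi(\Omega)-\phi(\Omega_0)=\Res_\phi\Div(\alpha)+dT .
\end{equation}
The smooth form $\Res_\phi$ and the current $\phi(\Omega_0)$ are closed. In every approximation mode, as $s\to0$,
\begin{equation}\label{limit}
T_s\to T\ \text{ in }\loc,\qquad
\phi(\Omega_s)\to\phi(\Omega_0)+\Res_\phi\Div(\alpha)\ \text{ as currents}.
\end{equation}
At each point $x$ one has $\Res_\phi=R_\phi(\Omega_E,\Omega_F)$, where the polynomial $R_\phi$ is determined by $\phi$, the metrics at $x$, and the oriented subspace $V_x\subset\Hom(E_x,F_x)$. It is invariant under the group $G$ of pairs of isometries of $E_x$ and $F_x$ which preserve this oriented subspace.
\end{theorem}

The formulas for $\rank E>\rank F$ follow by duality. Indeed, when $vv^*=|v|^2\,\mathrm{Id}_F$, the pull back connection on $E$ is dual to the push forward connection of the transpose $F^*\to E^*$.

\section{Thin forms; a Stokes formula}

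In an oriented trivialization with fibre coordinates $y$, a form on $V$ or $V^\times$ is a sum of terms $f_{IJ}(x,y)\,dy^I\wedge dx^J$. Its \emph{fibre degree} is the largest $|I|$ that occurs. This number is unchanged if the $dy_j$ are replaced by the components $dy_j+\sum_l\omega_{jl}y_l$ of $Dv$. The form is \emph{thin} if its fibre degree is less than $m$. It is \emph{homogeneous} if it is invariant under $y\mapsto cy$ for all $c>0$.

Let $\psi$ be thin, and either homogeneous on $V^\times$ or smooth on $V$ with compact vertical support. In both cases $|f_{IJ}|\le C|y|^{-|I|}$, locally in $x$. Substituting $y=a/s$, the powers of $s$ cancel. Hence, locally and off $Z$,
\begin{equation}\label{bound}
|(\alpha/s)^*\psi|\le C'M_a\qquad\text{for all }s>0 .
\end{equation}
Atomicity enters only through this bound. Fix a smooth function $\kappa$ on $[0,\infty)$ equal to $0$ near $0$ and to $1$ near $\infty$.

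\begin{lemma}\label{conc}
Let $\alpha$ be atomic. For every smooth form $\psi$ on $V$ with compact vertical support, closed or not,
\[
\lim_{s\to0}\,(\alpha/s)^*\psi=\Div(\alpha)\wedge\int_V\psi ,
\]
where $\int_V$ is integration over the fibres.
\end{lemma}

\begin{proof}
Work in a trivialization. Suppose first that $\psi$ is thin. At each point off $Z$ the form $(\alpha/s)^*\psi$ vanishes for small $s$. By \eqref{bound} and dominated convergence it tends to $0$ in $\loc$, so both sides are zero.

Next take $\psi_0=d(\kappa(|y|)\theta)$, a multiple of $dy=dy_1\wedge\dots\wedge dy_m$ with integral one. By dominated convergence again,
\[
(\alpha/s)^*\psi_0=d\bigl(\kappa(|a|/s)\,a^*\theta\bigr)\longrightarrow d(a^*\theta).
\]

Both sides of the assertion are linear over forms on the base. By the two cases just treated, we may therefore assume that $\psi=f(x,y)\,dy$ with $\int f\,dy=0$. Then $f=\sum_j\partial g_j/\partial y_j$ for smooth functions $g_j$ with compact vertical support. To see this, choose $\rho\in C_c^\infty(\R)$ with integral one and set
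\[
f_j=\rho(y_1)\cdots\rho(y_j)\int f\,dy_1\cdots dy_j,\qquad
g_j=\int_{-\infty}^{y_j}(f_{j-1}-f_j)\,dy_j ,
\]
noting that $f_0=f$, that $f_m=0$, and that $f_{j-1}-f_j$ has integral zero in $y_j$. Let $\gamma$ be the contraction of $dy$ with $\sum g_j\,\partial/\partial y_j$. Both $\gamma$ and $\psi-d\gamma$ are thin. Their pull-backs tend to zero, and hence so does that of $\psi$.
\end{proof}

The left side does not involve a frame, so $\Div(\alpha)$ is globally defined.

\begin{lemma}\label{stokes}
Let $\alpha$ be atomic, and let $\eta$ be a homogeneous form on $V^\times$ such that $\eta$ and $d\eta$ are thin. Then $\alpha^*\eta$ and $\alpha^*d\eta$ are locally integrable, and
\[
d(\alpha^*\eta)=\alpha^*d\eta+\Div(\alpha)\wedge\int_S\eta .
\]
\end{lemma}

\begin{proof}
Integrability follows from \eqref{bound}. Put $\psi=d\kappa(|v|)\wedge\eta$. By homogeneity,
\[
d\bigl(\kappa(|\alpha|/s)\,\alpha^*\eta\bigr)=\kappa(|\alpha|/s)\,\alpha^*d\eta+(\alpha/s)^*\psi ,
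\]
and $\int_V\psi=\int_S\eta$ in polar coordinates. Let $s\to0$, using dominated convergence and Lemma~\ref{conc}.
\end{proof}

\section{Counting differentials; proof of Theorem \ref{main}}

The form $A$ is homogeneous. Hence so are $\phi(\Omega_0)$ and the integrand
\[
\lambda_t=-k\,\phi\bigl(A,\Omega(tA),\dots,\Omega(tA)\bigr)
\]
of $T$, which is a polynomial in $t$.

\smallskip\noindent\emph{Step 1: $\lambda_t$ is thin.}
We have $D^2v=\Omega_Fv-v\Omega_E$ and
\[
D\overrightarrow A=Dv\wedge D\beta-(D^2v)\beta,\qquad
D\overleftarrow A=D\beta\wedge Dv+\beta D^2v .
\]
So $\lambda_t$ is a universal polynomial in the entries of $v$, $\beta$, $\Omega_E$, $\Omega_F$, $Dv$ and $D\beta$. Call the entries of $Dv$ and $D\beta$ \emph{differentials}. Each term of $A$ contains one differential, of type $Dv$. Each term of $\Omega(tA)$ contains none, or two of type $Dv$, or one of each type. Thus each term of $\lambda_t$ contains an odd number of differentials, and more of type $Dv$ than of type $D\beta$.

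In case (b), the entries of $Dv$ are combinations of $m/2$ complex 1-forms. A nonzero term therefore has at most $m/2+(m/2-1)=m-1$ differentials.

In cases (a) and (c), according as the ranks are equal or the connections are metric,
\[
D\beta=-\beta(Dv)\beta\qquad\text{or}\qquad
D\beta=\frac{(Dv)^*-2\langle v,Dv\rangle\beta}{|v|^2}.
\]
So every differential is a combination of the $m$ components of $Dv$, and a nonzero term has at most $m$ of them. If $m$ is even it has at most $m-1$, since the number is odd.

There remains case (c) with $m$ odd. In case (c) one has $A=u\,Du^t-Du\,u^t$ with $u=v/|v|$. So $\lambda_t$ is pulled back from $S$ and is thin. For odd $m$, parity then lowers its fibre degree to at most $m-2$, and $\Res_\phi=0$.

\smallskip\noindent\emph{Step 2: $dT=\phi(\Omega)-\phi(\Omega_0)$ is thin.}
In case (c), $\phi(\Omega_0)$ is pulled back from $S$. Otherwise let $P=v\beta$ be the orthogonal projection onto the image of $v$. The pull back connection is conjugate by $v$ to the connection $PD_F$ on this image. The push forward connection preserves the image, is conjugate to $D_E$ there, and induces $(1-P)D_F$ on the quotient $\ker P$. An invariant polynomial of a block triangular matrix depends only on the diagonal blocks, and $P$ depends only on the line through $v$. Hence $\phi(\Omega_0)$ is pulled back from the real projectivization of $V$, and in case (b) from the complex one. So it is thin.

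If $m$ is even, its fibre degree is in fact at most $m-2$. In case (b) this is the dimension of the projective space. In cases (a) and (c) it holds because every term has an even number of differentials.

\smallskip\noindent\emph{Step 3: the formula.}
Lemma~\ref{stokes} with $\eta=T$ now gives local integrability and \eqref{formula}. For even $m$, Step 2 gives $d\Res_\phi=\pm\int_SdT=0$, and for odd $m$ the residue vanishes. It follows from \eqref{formula} that $\phi(\Omega_0)$ is closed on $X$.

For even $m$, only the terms of $T$ with exactly $m-1$ differentials contribute to $\int_ST$, and each differential contributes through its restriction to the fibre. So $R_\phi$ is obtained from $-T$ by replacing $Dv$ and $D\beta$ with $dv$ and $d\beta$ on $V_x$, treating $\Omega_E$ and $\Omega_F$ as indeterminate matrices, and integrating over the unit sphere of $V_x$. This construction is $G$-invariant. For odd $m$ take $R_\phi=0$.

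\smallskip\noindent\emph{Step 4: the limit.}
The curvature $\Omega(t\chi_sA)$ is the value of $\Omega(rA)$ at $r=t\chi_s$, plus $t\,d\chi_s\wedge A$. The last term does not contribute to $T_s$. Indeed $\phi(A,A,\dots)=0$, since $\phi$ is symmetric and $A$ has odd degree. Changing variables gives
\begin{equation}\label{Ts}
T_s=\int_0^{\chi_s}\lambda_r\,dr .
\end{equation}
Off $Z$ we have $\chi_s\to1$, and the coefficients of the polynomial $\lambda_r$ satisfy \eqref{bound}. So $T_s\to T$ in $\loc$. Finally $\phi(\Omega_s)=\phi(\Omega)-dT_s$ by \eqref{cw}, which with \eqref{formula} gives \eqref{limit}.\qed

\section{Thom forms}

Take case (c) with $m=2n$ and the Euler polynomial $e(\xi)=\Pf(\xi/2\pi)$, with matrices acting on columns. Write $\sigma$ and $\sigma_s$ for $T$ and $T_s$, and put $\tau_s=e(\Omega_s)$. The form $\sigma$ is, up to sign, Chern's transgression \cite{C}. The following contains \cite[Theorem B]{HL}.

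\begin{theorem}\label{thom}
One has $d\sigma=e(\Omega_V)$ on $V^\times$ and $\int_S\sigma=-1$. Hence, for every atomic section,
\begin{equation}\label{euler}
e(\Omega_V)=\Div(\alpha)+d\sigma\qquad\text{and}\qquad\lim_{s\to0}\alpha^*\tau_s=\Div(\alpha).
\end{equation}
The closed form $\tau_s$ on $V$ tends to zero at infinity, is integrable on the fibres with integral one, and restricts to $e(\Omega_V)$ on the zero section. It tends to $[X]$ as $s\to0$ and to $e(\Omega_V)$ as $s\to\infty$. If $\chi=1$ on $[1,\infty)$, it is supported in $|v|\le s$.
\end{theorem}

\begin{proof}
From $A=u\,Du^t-Du\,u^t$, $P=uu^t$ and $u^tDu=0$ we get
\[
DA=2Du\,Du^t-P\Omega-\Omega P,\qquad A\wedge A=-Du\,Du^t .
\]
Put $w=1-\chi_s$. At a given point choose an oriented orthonormal basis whose first vector is $u$. For $j,l>1$,
\begin{equation}\label{entries}
(\Omega_s)_{1j}=w\,\Omega_{1j}-dw\wedge Du_j,\qquad
(\Omega_s)_{jl}=\Omega_{jl}+(1-w^2)\,Du_j\wedge Du_l .
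\end{equation}
Each term of the Pfaffian contains an entry of the first row. Setting $w\equiv0$ gives $e(\Omega_0)=0$ and the assertion about supports. In the coframe given by $Dv$ and forms on $X$ we have $Du=O(|v|^{-1})$ and $dw=o(|v|)$ at infinity, while $w\to0$. This gives the decay.

On a fibre $\Omega=0$, and the $(2n-1)!!$ terms of the Pfaffian are equal. Thus
\[
\tau_s|_{V_x}=\frac{(2n-1)!!}{(2\pi)^n}\,(1-w^2)^{n-1}(-dw)\wedge\mathrm{vol}_{S^{2n-1}} .
\]
Along each ray $w$ decreases from $1$ to $0$. So the integral is one, because
\[
\mathrm{vol}(S^{2n-1})\int_0^1(1-w^2)^{n-1}dw=\tfrac12\mathrm{vol}(S^{2n})=\frac{(2\pi)^n}{(2n-1)!!}.
\]
Now choose $\chi=1$ on $[1,\infty)$. On a fibre $\tau_1=-d\sigma_1$, and $\sigma_1=\sigma$ along $S$ by \eqref{Ts}. Stokes' theorem on the unit ball gives $\int_S\sigma=-1$, and \eqref{euler} follows from Theorem~\ref{main}.

The tautological section over the manifold $V$ is atomic, since $|y|^{-p}\in\loc(\R^m)$ for $p<m$. Its divisor is $[X]$, so $\tau_s\to[X]$ by \eqref{euler}. Finally, $\chi_sA$ vanishes along the zero section and tends to zero in $C^\infty_{\mathrm{loc}}$ as $s\to\infty$.
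\end{proof}

For $\chi(t)=1-(1+t)^{-1/2}$ one has $w=s/\sqrt{|v|^2+s^2}$. Factoring $w$ out of the first row and column in \eqref{entries} gives the explicit formula of \cite[\S4]{HL}, which in our conventions reads
\[
\tau_s=\frac{s}{\sqrt{|v|^2+s^2}}\;e\Bigl(\Omega_V+\frac{Dv\,Dv^t}{|v|^2+s^2}\Bigr).
\]

\section{Residue polynomials}

The other residues follow from Theorem~\ref{thom} by one more use of parity. The argument is in the spirit of the localization theorems of Bott \cite{B} and Berline--Vergne \cite{BV}. Let $\sigma$ be the form of \S6 for the bundle $V$. An element $\xi=(\xi_E,\xi_F)$ of the Lie algebra $\mathfrak g$ of $G$ acts on $V_x$ by $\xi_Vv=\xi_Fv-v\xi_E$.

\begin{theorem}\label{res}
Suppose that $m$ is even and the connections are metric. Then
\begin{equation}\label{resformula}
e(\Omega_V)\Res_\phi=\phi(\Omega)+\int_S\sigma\wedge\phi(\Omega_0),
\end{equation}
and this holds as an identity of polynomials on $\mathfrak g$. In particular, for the push forward connection with $\rank E=\rank F$,
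\begin{equation}\label{quotient}
e(\xi_V)\,R_\phi(\xi)=\phi(\xi_F)-\phi(\xi_E)\qquad(\xi\in\mathfrak g).
\end{equation}
\end{theorem}

\begin{proof}
Each term of $\sigma\wedge T$ contains an even number of components of $Dv$. The terms with all $m$ components vanish on $S$, where $\langle v,Dv\rangle=0$. The others have at most $m-2$. So $\int_S\sigma\wedge T=0$, and therefore
\[
0=\int_Sd(\sigma\wedge T)=\int_Se(\Omega_V)\wedge T-\int_S\sigma\wedge\bigl(\phi(\Omega)-\phi(\Omega_0)\bigr).
\]
Since $\int_S\sigma=-1$, this is \eqref{resformula}.

The terms of $\sigma\wedge\phi(\Omega_0)$ have an odd number of differentials, so its integral is a universal polynomial in the curvatures, as in Step 3. Let $\sum Q_j$ be the difference of the two sides of \eqref{resformula}, with $Q_j$ a homogeneous polynomial of degree $j$. Given $\xi\in\mathfrak g$, apply \eqref{resformula} to the product bundles over $\R^{2N}$ with connection $d+\xi\sum p_l\,dq_l$. Their curvature is $\xi\omega$, where $\omega=\sum dp_l\wedge dq_l$. Thus $\sum Q_j(\xi)\,\omega^j=0$, and taking $N$ large gives $Q_j(\xi)=0$. For equal ranks $\phi(\Omega_0)=\phi(\Omega_E)$, which gives \eqref{quotient}.
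\end{proof}

This determines $R_\phi$ on $\mathfrak g$ whenever $e(\xi_V)$ is not identically zero, as in all the examples of \S3. For complex bundles $R_\phi$ is a complex polynomial, so it is then determined on the complex span of $\mathfrak g$ as well.

\section{Geometric consequences}

\subsection*{The top Chern form}
Let $E$ be the trivial complex line, $V=F$ of complex rank $n$, and $\phi(\xi)=\det(\frac i{2\pi}\xi)$. For the push forward connection $\phi(\Omega_0)=0$, by the triangular form in Step 2. On $\mathfrak u(n)$ we have $\phi=e$, so the constant $R_\phi$ equals $1$ by \eqref{resformula}. Hence $c_n(\Omega_F)=\Div(\alpha)+dT$ for every connection on $F$ and every atomic section.

\subsection*{Clifford multiplication}
Let $V$ be a spin bundle of rank $2n$ with metric connection and spinor bundles $\mathbb S^\pm$. Let $W$ be a complex bundle with any connection, and take $E=\mathbb S^+\otimes W$ and $F=\mathbb S^-\otimes W$. Put $\ch(\xi)=\tr\exp(\xi/2\pi i)$.

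On a Cartan subalgebra of $\mathfrak{so}(2n)$ let $\pm x_j$ be the eigenvalues of $\xi/2\pi i$, with $e=x_1\cdots x_n$. The eigenvalues on $\mathbb S^\pm$ are $\frac12\sum\epsilon_jx_j$, for signs $\epsilon_j$ with product $\pm1$; this fixes the labelling of $\mathbb S^\pm$. So
\[
\ch(\xi_{\mathbb S^+})-\ch(\xi_{\mathbb S^-})=\prod_j2\sinh(x_j/2)=e\cdot\widehat A^{-1},\qquad
\widehat A^{-1}=\prod_j\frac{\sinh(x_j/2)}{x_j/2}.
\]
By \eqref{quotient}, the push forward connection has $\Res_{\ch}=-\ch(\Omega_W)\widehat A(\Omega_V)^{-1}$. Multiplying the first equation of \eqref{euler} by the closed form $K=\ch(\Omega_W)\widehat A(\Omega_V)^{-1}$ gives
\[
\ch(\Omega_{\mathbb S^+\otimes W})-\ch(\Omega_{\mathbb S^-\otimes W})=K\Div(\alpha)+d(K\sigma).
\]
This is \cite[Theorem C]{HL}, with the potential stated there.

\subsection*{Quaternionic lines}
Let $E$ and $F$ be right quaternionic lines with $\mathbf H$-linear connections, regarded as real bundles. Choose metrics for which unit quaternions act isometrically. The fibre of $V=\Hom_{\mathbf H}(E,F)$ is $\mathbf H$ acting on the left, and we orient it by $(1,i,j,ji)$. Let $p(\xi)=\tr_{\R}(\xi^2)/16\pi^2$.

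Every element of $\mathfrak{sp}(1)\oplus\mathfrak{sp}(1)\subset\mathfrak g$ is conjugate to one with $\xi_F=ia$ and $\xi_E=ib$, where $a,b\in\R$. Then $\xi_V$ rotates the planes $(1,i)$ and $(j,ji)$ at the rates $a-b$ and $-(a+b)$. Hence
\[
e(\xi_V)=(b^2-a^2)/4\pi^2=p(\xi_F)-p(\xi_E),
\]
and the constant $R_p$ equals $1$ by \eqref{quotient}. With $p_E=p(\Omega_E)$ and $p_F=p(\Omega_F)$, Theorem~\ref{main} gives $p_F-p_E=\Div(\alpha)+dT$, whether or not the connections are metric. For a polynomial $q$, multiply by the closed form $Q=(q(p_F)-q(p_E))/(p_F-p_E)$ to get
\[
q(p_F)-q(p_E)=Q\Div(\alpha)+d(QT).
\]
This is \cite[Theorem D]{HL}.

\subsection*{Rectifiability}
Lemma~\ref{stokes} also yields the structure theorem for divisors that \cite{HL} quotes from \cite{HS}. It was not used above. On a coordinate neighborhood $U$ let $u=a/|a|:U-Z\to S^{m-1}$. Its Jacobian is at most $CM_a$. By Sard's theorem and the coarea formula, almost every fibre $N_z=u^{-1}(z)$ is an oriented submanifold of locally finite volume in $U$, and
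\[
u^*(g\theta)=\int_{S^{m-1}}g(z)\,[N_z]\,\theta(z)\qquad\text{for all }g\in C^\infty(S^{m-1}).
\]
By Lemma~\ref{stokes}, the derivative of the left side is $(\int g\theta)\Div(\alpha)$. Since $g$ is arbitrary, evaluation on a countable dense set of test forms gives $d[N_z]=\Div(\alpha)$ for almost every $z$. So $\Div(\alpha)$ is locally integrally flat. If its mass is locally finite then it is locally rectifiable, since this is true of the boundary of any locally rectifiable current \cite[4.2.16]{F}.

\end{document}
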